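\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main_thm}{Random Surface Subgroup Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\CC{\mathcal C}

\begin{document}

\title[Surface subgroups in random graphs of free groups]
{A short proof that random graphs of free groups contain surface subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Random Surface Subgroup Theorem of
Calegari and Wilton.
\end{abstract}

\maketitle

\section{Introduction}

Must a one-ended hyperbolic group contain the fundamental group of a closed surface of
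negative Euler characteristic? This is Gromov's Surface Subgroup Question. Calegari and
Wilton \cite{Calegari_Wilton} answered it for random graphs of free groups. In this note we
give a new proof of their theorem, in which the surface comes from a random walk and an
elementary fact about convex sets.

Graphs of free groups are a natural test case, since every one-ended cubulated hyperbolic
group contains a one-ended graph of free groups \cite[Appendix~A]{Calegari_Wilton}. The
answer is also known to be positive for
\begin{enumerate}
\item random ascending HNN extensions of free groups (Calegari--Walker,
\cite{Calegari_Walker_LP});
\item one-ended hyperbolic graphs of free groups with cyclic edge groups (Wilton
\cite{Wilton}, following special cases in \cite{Calegari, Kim_Wilton, Kim_Oum}).
\end{enumerate}
The second result applies to the case $k=1$ below. We use neither of them.

\subsection{Precise statement of main theorem}

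Let $G$ and $F$ be free groups with fixed bases, of ranks $k\ge 1$ and $l\ge 2$. A
homomorphism $G\to F$ is \emph{random of length $n$} if the images of the basis elements are
independent and uniformly distributed among the reduced words of length $n$. (For targets of
rank one, see Remark~\ref{rem:rank_one}.) Each edge of a graph of groups determines a subgroup
which is an amalgam or an HNN extension, so only these two cases need to be considered.

\begin{main_thm}
Let $\phi_1:G\to F_1$ and $\phi_2:G\to F_2$ be random of length $n$. Let $H$ be the amalgam
$F_1*_GF_2$ or, if $F_1=F_2=F$, the HNN extension $F*_G$. With probability $1-O(e^{-Cn})$, the
$\phi_i$ are injective and $H$ contains the fundamental group of a closed orientable surface
with $\chi<0$. The constants depend only on the ranks.
\end{main_thm}

The hard step in \cite{Calegari_Wilton} is to find a folded fatgraph with a given pseudorandom
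boundary. That step is imported from \cite{Calegari_Walker_LP}, and was later strengthened to
the Thin Fatgraph Theorem of \cite{Calegari_Walker_RG}. These constructions go in stages. They
pinch off a reservoir of short loops, cancel most of what is left at random, and then dispose
of the remainder by a separate combinatorial argument (which is shorter if orientability is not
required, as noted in \cite{Calegari_Walker_RG}).

In our construction there is no remainder. We cut one word into blocks of bounded length. An
edge of the fatgraph is a pair of blocks with the same label, and a vertex is a closed walk in a
certain directed graph. The vertices fit together if they are taken with weights that solve a
system of linear equations. Long closed random walks solve this system approximately, and they
still do so when its right-hand side is perturbed. Convexity then gives an exact solution. We
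lose control of the number of times the boundary covers the word, but the theorem does not
require it.

Several ingredients are borrowed. Our test for injectivity is a form of the $f$-folded
condition of \cite{Calegari_Walker_LP, Calegari_Wilton}. Building surfaces from solutions of
linear equations is a familiar technique; the version closest to ours is that of Kim--Oum
\cite{Kim_Oum}, who use balanced lists of cycles in a Whitehead graph. Joos--K\"uhn
\cite{Joos_Kuhn} used mixing Markov chains to spread weight almost evenly over long cycles in
hypergraphs. Lemma~\ref{lem:convex} is essentially the last step in the proof of the open
mapping theorem. Apart from elementary topology and linear algebra, we quote only the normal
form theorems for amalgams and HNN extensions, and Azuma's inequality.

\section{Free groups}

\subsection{Graphs over a rose}

Let $X$ be the rose whose petals are the basis of $F$. A \emph{graph over $X$} is a finite graph
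whose oriented edges are labeled by nonempty reduced words, with opposite orientations carrying
inverse words. Each letter has length $1$, and the labels define a map to $X$. The graph is
\emph{folded} if this map is an immersion \cite{Stallings}. In a folded graph, immersed paths
read reduced words, and a reduced word can be read from a given point in at most one way. In
particular the map to $X$ is injective on $\pi_1$. A \emph{branch point} is a point of valence
at least $3$.

\subsection{Short folds}

\begin{lemma}\label{lem:folds}
Let $Y$ be a graph over $X$ whose edges are longer than $2T$. Suppose that at each vertex the
labels of the outgoing edges have distinct prefixes of length $T$. Then there is a
label-preserving homotopy equivalence from $Y$ to a folded graph $Y'$, which replaces the
$T$-neighborhood of each vertex by a tree and changes nothing else.
\end{lemma}
\begin{proof}
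At each vertex, identify the outgoing paths of length at most $T$ that read the same word. The
$T$-neighborhood becomes the tree of all prefixes, and its endpoints remain distinct leaves of
this tree.
\end{proof}

\section{Amalgams and HNN extensions}

\subsection{Normal forms}\label{subsection:normal_forms}

Let $\phi_i:G\to F_i$ be injective. The normal form theorem says that the $F_i$ embed in
$F_1*_GF_2$, and that a nonempty product of elements taken alternately from $F_1-\phi_1(G)$ and
$F_2-\phi_2(G)$ is nontrivial. In $F*_G=\langle F,t\mid t\phi_1(x)t^{-1}=\phi_2(x)\rangle$,
Britton's lemma says that a word involving $t$ is nontrivial unless it has a subword $tft^{-1}$
with $f\in\phi_1(G)$ or $t^{-1}ft$ with $f\in\phi_2(G)$. For both results see
\cite[\S IV.2]{Lyndon_Schupp}.

It follows that $tFt^{-1}$ and $F$ generate a copy of the amalgam defined by $\phi_1$ and
$\phi_2$ inside $F*_G$. So it is enough to treat amalgams. Note also that conjugating $\phi_i$
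by an element of $F_i$ does not change the isomorphism type of the amalgam.

\subsection{Maps of surfaces}

Let $g$ be the first basis element of $G$. Suppose that $\phi:G\to F$ is injective and that
$w=\phi(g)$ is cyclically reduced. Let $\Gamma$ be a circle over $X$ which reads $w$ from a
point $*$.

\begin{definition}
Let $S$ be a compact connected oriented surface with nonempty boundary, and let $S\to X$ be a
map whose restriction to $\partial S$ factors through a covering $\partial S\to\Gamma$. The
preimages of $*$ in $\partial S$ are the \emph{basepoints}. A path between basepoints maps to a
loop in $X$, and so \emph{spells} an element of $F$. We call $S$ \emph{essential for $\phi$} if
every such path that spells an element of $\phi(G)$ is homotopic rel endpoints into
$\partial S$.
\end{definition}

Homotopies lift, so a connected finite cover of an essential surface is essential.

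\begin{proposition}\label{prop:glue}
Suppose that for $i=1,2$ there is a surface $S_i$ of positive genus which is essential for
$\phi_i$. Then $H=F_1*_GF_2$ contains the fundamental group of a closed orientable surface with
$\chi<0$.
\end{proposition}
\begin{proof}
We first equalize degrees by a standard covering trick. Let $\Delta$ be a common multiple of the
degrees with which the boundary components of $S_1$ and $S_2$ cover their circles. Cut two copies
of $S_i$ along a nonseparating curve and reglue them crosswise. In this double cover, a boundary
component of degree $j>0$ has two lifts; assign them the values $j$ and $-j$ in $\Z/\Delta$. The
values sum to zero, so they extend to a homomorphism from the first homology of the double cover
to $\Z/\Delta$. In the associated cover, each boundary component has degree
$j\cdot(\Delta/j)=\Delta$. Replace $S_i$ by a component of this cover.

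Take copies of $S_1$ and of $S_2$ with the same total number of boundary components. Glue the
boundaries of the former to those of the latter, matching basepoints and the direction of $g$.
Let $\Sigma$ be a component of the result. It is closed, and $\chi(\Sigma)<0$. A path between
basepoints in a gluing circle spells the same power of $g$ on both sides. So by van Kampen's
theorem, spelling defines a homomorphism $\pi_1(\Sigma)\to H$.

Take a loop in the kernel. Up to homotopy, write it as a concatenation of as few paths as
possible, each joining basepoints within a copy of $S_1$ or $S_2$. Suppose there is more than
one path. By minimality the sides alternate, and no path is homotopic into the boundary. So the
paths spell elements alternately of $F_1-\phi_1(G)$ and $F_2-\phi_2(G)$, contrary to the normal
form theorem. Hence there is just one path, and it spells $1$. It is therefore homotopic to a
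loop in the boundary, and this loop is null-homotopic because $g$ has infinite order. Thus
$\pi_1(\Sigma)$ embeds in $H$. If $\Sigma$ is not orientable, pass to its orientation cover.
\end{proof}

\section{Folded fatgraphs}

In this section we construct essential surfaces. The constants implicit in $O(\cdot)$ and
$\asymp$ depend only on the rank $l\ge2$ of $F$, and ``$T$ large'' means large in terms of $l$
alone.

\subsection{Blocks}

Let $T$ and $L>2T$ be positive integers. Divide $\Gamma$ at \emph{cut points} into \emph{blocks}
of length $L$ or $L+1$. A \emph{segment} is a block with an orientation, and $N$ denotes the
number of segments. A \emph{label} is a reduced word of length $L$ or $L+1$, and its
\emph{color} is its prefix of length $T$. For a segment $d$, we write
\begin{itemize}
\item $\bar d$ for its reverse, and $d^*$ for the other segment starting at the same cut point;
\item $\lambda(d)$ for the label it reads, and $c(d)$ for the color of this label;
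\item $\tau(d)$ for the word formed by the $T$ letters that follow $d$ on $\Gamma$.
\end{itemize}
Thus $\tau(\bar d)=c(d^*)$. Since $w$ is cyclically reduced, $\lambda(d)$ and $\lambda(d^*)$
begin with different letters.

\begin{definition}\label{def:equi}
The subdivision is \emph{equidistributed} if the following holds. Let $\alpha,\beta$ be labels
and $\kappa$ a word of length $T$ such that $v=\beta^{-1}\alpha\kappa$ is reduced as written, and
put $p=(2l-1)^{-|v|}$. Then the number of segments $d$ with $\lambda(d)=\alpha$,
$\lambda(d^*)=\beta$ and $\tau(d)=\kappa$ lies between $pN/10$ and $2pN$.
\end{definition}

Assume this for the rest of the section, and put $B=(2l-1)^L$ and $\eta=(2l-1)^{-T}$. There are
$\asymp B$ labels with any given first letter, and $O(\eta B)$ with any given color. Let
$D(\alpha)$ be the set of segments labeled $\alpha$, and let $D(\alpha,\beta)$ consist of those
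$d\in D(\alpha)$ with $\lambda(d^*)=\beta$. Summing over $\kappa$ and then over $\beta$, and using
the bijections $d\mapsto d^*$ and $d\mapsto\bar d$, we get two estimates.
\begin{enumerate}
\item[(E1)] If $\alpha$ and $\beta$ begin with different letters then
$|D(\alpha,\beta)|\asymp N/B^2$. Any given value of $\tau(d)$, or of $\tau(d^*)$, is taken on a
proportion $O(\eta)$ of this set.
\item[(E2)] $|D(\alpha)|\asymp N/B$. Any given value of $\tau(d)$, or of $\tau(\bar d)$, is taken
on a proportion $O(\eta)$ of this set.
\end{enumerate}

\subsection{A convexity lemma}

We use the next lemma twice, to pass from approximate solutions to exact ones.

\begin{lemma}\label{lem:convex}
Let $\CC$ be a closed convex set in a finite-dimensional normed space, and let $x$ be a point.
If every $y$ with $\|y-x\|\le 1/2$ is within distance $1/2$ of $\CC$, then $x\in\CC$.
\end{lemma}
\begin{proof}
Suppose not. Let $z$ be a point of $\CC$ nearest to $x$, at distance $\delta>0$. Put
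$y=x+(x-z)/(2\delta)$, so that $x=(z+2\delta y)/(1+2\delta)$. Choose $z'\in\CC$ within $1/2$ of
$y$. Then $(z+2\delta z')/(1+2\delta)$ lies in $\CC$ and is within $\delta/(1+2\delta)<\delta$ of
$x$, a contradiction.
\end{proof}

\subsection{Edges}

The two sides of an edge of our fatgraph will be segments that agree, but diverge soon after
both ends.

\begin{definition}
Segments $a$ and $b$ are \emph{matched}, written $a\sim b$, if
\[
\lambda(a)=\lambda(b),\qquad \tau(a)\ne\tau(b),\qquad \tau(\bar a)\ne\tau(\bar b).
\]
\end{definition}

This relation is symmetric and irreflexive, and $a\sim b$ if and only if $\bar a\sim\bar b$.

\begin{lemma}\label{lem:edges}
For $T$ large there is a symmetric matrix $P$, indexed by segments, with all row sums $1$ and with
$P(\bar a,\bar b)=P(a,b)$, such that $P(a,b)\asymp B/N$ if $a\sim b$ and $P(a,b)=0$ otherwise.
\end{lemma}
\begin{proof}
No label is its own inverse. So it suffices to define $P$ on $D(\alpha)$ for one label $\alpha$
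from each inverse pair, and to extend by reversal. Let $\nu=|D(\alpha)|\asymp N/B$. By (E2), for
$T$ large each member of $D(\alpha)$ is matched with all but at most $\nu/9$ members.

Consider the symmetric matrices on $D(\alpha)$ whose entries lie in $[1/(6\nu),\,9/(2\nu)]$ at
matched pairs and vanish elsewhere. Their vectors of row sums form a compact convex set $\CC$ in
$\R^{D(\alpha)}$, which we give the sup norm. If $y$ has all its coordinates in $[1/2,3/2]$, then
the entries $y(a)y(b)/\sum_e y(e)$ for $a\sim b$ define such a matrix. Its $a$-th row sum falls
short of $y(a)$ by at most
\[
\frac32\cdot\frac{(3/2)(\nu/9)}{\nu/2}=\frac12 .
\]
By Lemma~\ref{lem:convex}, $\CC$ contains $(1,\dots,1)$.
\end{proof}

\subsection{Vertices}

Make the segments into a directed graph, with an arrow $d\to e$ whenever $d^*\sim e$. A
\emph{flow} is a real function $Q$ on the arrows such that $\sum_eQ(d,e)=\sum_eQ(e,d)$ for all
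$d$. The function
\[
W(d,e)=P(d^*,e)
\]
is a flow, since both sums are $1$.

\begin{definition}
A \emph{rainbow cycle} of length $r$ is a closed walk $d_1\to d_2\to\cdots\to d_r\to d_1$ in which
the colors $c(d_1),\dots,c(d_r)$ are distinct. We identify it with the flow that is $1$ on its
arrows and $0$ elsewhere.
\end{definition}

\begin{proposition}\label{prop:vertices}
There is an $r\ge5$, depending only on $l$, such that for $T$ large $W$ is a nonnegative linear
combination of rainbow cycles of length $r$.
\end{proposition}
\begin{proof}
Give the space of flows the norm $\|Q\|=\max |Q(d,e)|/W(d,e)$. The rainbow cycles of length $r$
generate a closed convex cone $\CC$. By Lemma~\ref{lem:convex}, it is enough to take a flow $Q$
with $W/2\le Q\le 3W/2$ and to find $Q'\in\CC$ with $|Q'-Q|\le W/2$.

Put $q(d)=\sum_eQ(d,e)\in[1/2,3/2]$ and $|q|=\sum_dq(d)$. Then $K(d,e)=Q(d,e)/q(d)$ is a
stochastic matrix, with entries $\asymp B/N$ on the arrows. Since $Q$ is a flow, the probability
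vector $\mu=q/|q|$ is stationary for $K$. Its entries are $\asymp1/N$.

\medskip\noindent\emph{Step 1: the chain mixes.}
The middle term of a walk $d\to a\to e$ lies in $D(\lambda(d^*),\lambda(e))$. So (E1) gives
\[
K^2(d,e)=O\big((N/B^2)(B/N)^2\big)=O(1/N).
\]
Call $(d,e)$ \emph{good} if $\lambda(d^*)$ and $\lambda(e)$ begin with different letters,
$c(d)\ne c(e)$ and $c(d^*)\ne c(e^*)$. For a good pair, a segment
$a\in D(\lambda(d^*),\lambda(e))$ gives a walk $d\to a\to e$ as soon as $\tau(a)\ne\tau(d^*)$ and
$\tau(a^*)\ne\tau(e)$. By (E1) this excludes only a proportion $O(\eta)$. Hence
$K^2(d,e)\asymp1/N$ for good pairs, when $T$ is large.

Now let $d$ and $e$ be arbitrary. For $(d,a)$ and $(a,e)$ both to be good, each of $\lambda(a)$
and $\lambda(a^*)$ has to avoid one first letter and two colors. There are at least four letters,
so $\asymp B^2$ pairs of labels with different first letters qualify, and by (E1) so do
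$\asymp N$ segments $a$. Hence $K^4(d,e)\asymp1/N$ for all $d,e$.

We finish with Doeblin's argument. Let $\Pi(d,e)=\mu(e)$. We have shown that
$\theta\Pi\le K^4\le\Pi/\theta$ entrywise, for some $\theta\in(0,1/2]$ depending only on $l$.
Write $K^4=\theta\Pi+(1-\theta)R$. Then $R$ is stochastic, $R\Pi=\Pi R=\Pi$, and
$0\le R^s=R^{s-1}R\le2\Pi/\theta$ for $s\ge1$. Therefore
\[
|K^{4s}-\Pi|=(1-\theta)^s\,|R^s-\Pi|\le(2/\theta)(1-\theta)^s\,\Pi .
\]
Choose $s$, depending only on $l$, so that the right side is at most $\Pi/6$. Put $r=4s+1$.

\medskip\noindent\emph{Step 2: closed walks approximate $Q$.}
Give each closed walk $(d_1,\dots,d_r)$ the weight $|q|\prod_{t\in\Z/r}K(d_t,d_{t+1})$. The walks
that begin with a given arrow $d\to e$ have total weight
\[
|q|\,K(d,e)\,K^{r-1}(e,d)=Q(d,e)\,\frac{K^{r-1}(e,d)}{\mu(d)} .
\]
By Step 1, this differs from $Q(d,e)$ by at most $Q(d,e)/6\le W(d,e)/4$.

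Let $Q'(d,e)$ be the total weight of the \emph{rainbow} cycles that begin with $d\to e$. Weights
are invariant under cyclic rotation, so $Q'$ is $1/r$ times the weighted sum of all rainbow
cycles of length $r$. Thus $Q'\in\CC$. It remains to show that the other walks beginning with
$d\to e$ weigh at most $W(d,e)/4$ in total.

\medskip\noindent\emph{Step 3: almost all closed walks are rainbow.}
The first three labels of such a walk are $\lambda(d)$, $\lambda(e)=\lambda(d^*)$ and
$\lambda(e^*)$. Their colors are distinct: consecutive labels begin with different letters, and
$c(d)\ne c(e^*)$ because $d^*\sim e$. So one of the other $r-3$ labels repeats an earlier color,
which leaves $O(\eta B^{r-3})$ sequences of labels. (Recall that $r$ depends only on $l$.) Given
the labels, each of $d_3,\dots,d_r$ lies in a prescribed set $D(\lambda(d_t),\lambda(d_{t+1}))$.
By (E1), the total weight is
\[
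O\big(N\cdot\eta B^{r-3}\cdot(N/B^2)^{r-2}\cdot(B/N)^r\big)=O(\eta B/N)=O(\eta)\,W(d,e).
\]
This is at most $W(d,e)/4$ for $T$ large.
\end{proof}

\subsection{Assembling the surface}

Suppose now that $\Gamma$ is an embedded circle in a folded graph $Z$ with
$\pi_1(Z,*)=\phi(G)$. The \emph{marked points} of $\Gamma$ are $*$ and the branch points of $Z$
that lie on $\Gamma$.

\begin{proposition}\label{prop:surface}
Let $T$ be large and $L>2T$. Suppose that $\Gamma$ has an equidistributed subdivision in which
every marked point is at distance more than $T$ along $\Gamma$ from every cut point. Then there
is a surface of positive genus which is essential for $\phi$.
\end{proposition}
\begin{proof}
To a rainbow cycle $(d_1,\dots,d_r)$ associate an oriented disk with $r$ arms. The boundary of the
disk runs out along the $t$-th arm following the first half of $d_t^*$, crosses the tip, and
returns following the first half of $d_{t+1}$ backwards. It thus arrives at the cut point where
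$d_{t+1}^*$ starts, and continues along the next arm. Say that the $t$-th arm has \emph{type}
$(d_t^*,d_{t+1})$. An arm of type $(a,b)$ can be glued tip to tip to an arm of type
$(\bar b,\bar a)$, respecting orientations. This produces a band whose sides are the matched
segments $a$ and $b$. The two types are different, since no label is its own inverse.

Weight the disks as in Proposition~\ref{prop:vertices}. The arms of type $(a,b)$ have total
weight $W(a^*,b)=P(a,b)$. As $P(a,b)=P(\bar b,\bar a)$, the arms of types $(a,b)$ and
$(\bar b,\bar a)$ have equal total weight. These equalities are homogeneous linear equations in
the weights, with integer coefficients. They have a nonzero solution in nonnegative reals, and
hence one in nonnegative integers. Take the corresponding numbers of disks, glue all the arms in
pairs, and let $S$ be a component of the result.

By construction $\partial S$ covers $\Gamma$, and $S$ deformation retracts to an $r$-valent graph
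$Y$ over $X$, with one edge for each band. This defines the map $S\to X$. If there are $E$ bands
then there are $2E/r$ disks. Each boundary component runs along at least $N/2$ sides of bands, so
there are at most $4E/N$ boundary components. Here $N\ge8$, since every label occurs. Capping off
the boundary gives a closed surface with $\chi\le 2E/r-E+4E/N<0$, so $S$ has positive genus.

The edges leaving a vertex of $Y$ have distinct colors. So Lemma~\ref{lem:folds} gives a homotopy
equivalence $\rho:S\to Y\to Y'$ with $Y'$ folded. A point of $\partial S$ has one image in $Y'$ and
one in $\Gamma\subset Z$. Since marked points are far from cut points, we have the following.
\begin{enumerate}
\item[(i)] \emph{At least one of the two images has valence $2$.} Indeed, a point lying over a
branch point of $Z$ maps to the part of an edge of $Y$ that is untouched by the folding.
\item[(ii)] \emph{Distinct basepoints have distinct images in $Y'$.} Otherwise they face each
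other across a band. Its sides $a\sim b$ then both contain $*$ in their interiors, so $b=a$ or
$b=\bar a$. Neither is possible for matched segments.
\end{enumerate}

Let $\gamma$ be a path between basepoints $x$ and $x'$ which spells a reduced word
$v\in\phi(G)$. Then $v$ is read by a path in $Y'$ from $\rho(x)$ to $\rho(x')$, obtained by
tightening $\rho(\gamma)$. It is also read by a loop in $Z$ at $*$. By (i), a letter that can be
read from both images of a point of $\partial S$ can be read from that point along $\partial S$.
Since $Y'$ and $Z$ are folded, it follows letter by letter that $v$ is read by a path $\gamma'$ in
$\partial S$ which starts at $x$ and maps to these two paths. The endpoint of $\gamma'$ is
therefore a basepoint with image $\rho(x')$, and by (ii) it is $x'$. As $\rho$ is a homotopy
equivalence, $\gamma$ is homotopic rel endpoints to $\gamma'$. So $S$ is essential.
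\end{proof}

\section{Random subgroups}

\subsection{Random homomorphisms}

Let $\phi:G\to F$ be random of length $n$, and put $u=\phi(g)$. Write $u=ywy^{-1}$ without
cancellation, where $w$ is cyclically reduced, and let $m=|w|$. From now on constants may depend
on $k$ as well as $l$, and we may assume that $n$ is large.

\begin{lemma}\label{lem:core}
With probability $1-O(e^{-Cn})$, the map $\phi$ is injective, $m>n/3$, and there is a folded graph
$Z$ with the following properties: it has at most $2k-1$ branch points, it contains an embedded
circle $\Gamma$ reading $w$ from a point $*$, and $\pi_1(Z,*)=y^{-1}\phi(G)y$.
\end{lemma}
\begin{proof}
Consider the $2k$ words formed by the images of the basis elements and their inverses. Any two of
them have the same prefix of length $\lfloor n/3\rfloor$ with probability $O((2l-1)^{-n/3})$.
Suppose that no two do. Then $|y|<n/3$, so $m>n/3$. Apply Lemma~\ref{lem:folds}, with prefixes of
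this length, to the rose whose $k$ petals read the images of the basis elements. We get a homotopy
equivalent folded graph $Z$, so $\phi$ is injective.

The graph $Z$ is a tree with $k$ arcs attached at $2k$ distinct leaves. The only other possible
leaf is the root, so there are at most $2k-1$ branch points. Let $\Gamma$ be the first arc together
with the geodesic in the tree between its ends, and let $*$ be the point reached by reading $y$
from the root.
\end{proof}

\begin{lemma}\label{lem:equi}
Fix $T$, and let $L=10kT$. With probability $1-O(e^{-Cn})$, the circle $\Gamma$ has an
equidistributed subdivision in which every marked point is at distance more than $T$ along
$\Gamma$ from every cut point.
\end{lemma}
\begin{proof}
For each $m>n/3$ fix a cyclic pattern of block lengths with sum $m$, as follows. Repeat
$L,L,L+1,L+1$ as many times as will fit, and then lengthen fewer than $4L+2$ of the short blocks
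by one. Each of the four ordered pairs of lengths accounts for at least a fifth of the pairs of
consecutive blocks. The pattern can be placed on $\Gamma$ in $m$ ways. There are at most $2k$ marked
points and at most $m/L$ cut points, so at most $2k(2T+1)m/L<m$ placements put a cut point within
$T$ of a marked point. It therefore suffices to show that with probability $1-O(e^{-Cn})$ all
placements are equidistributed.

We take a union bound over the at most $n^2$ choices of a value of $m$ and a placement, and over
the boundedly many triples $\alpha,\beta,\kappa$ of Definition~\ref{def:equi}. Fix such a choice;
we do not condition on $u$. Between $N/5$ and $N$ segments $d$ have $|d|=|\alpha|$ and
$|d^*|=|\beta|$. Each has a \emph{window}, consisting of $d^*$, $d$ and the $T$ letters following
$d$, and we must count the windows that read $v=\beta^{-1}\alpha\kappa$ in the direction of $d$.

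Number the blocks cyclically so that block $0$ contains the first letter of $w$, and discard the
six segments in blocks $-1,0,1$. The remaining windows occupy fixed positions in $u$. Sort them
into eight classes, by orientation and by block number mod $4$. Two windows in one class are
separated by at least a block.

Reveal $u$ from left to right. Given everything up to two places before it, a letter of $u$ takes
each value with probability between $(2l-2)/(2l-1)^2$ and $1/(2l-1)$. So, given the earlier windows
in its class, a window reads $v$ with probability between $2p/3$ and $p$. Azuma's inequality
\cite{Azuma} says that a martingale with at most $N$ increments, each bounded by $1$, ends at
distance at least $\xi$ from its start with probability at most $2e^{-\xi^2/2N}$. Take
$\xi=pN/1000$; here $p$ is a constant and $N\ge n/(2L+2)$. Outside an event of probability
$O(e^{-Cn})$, the count in each class is within $\xi$ of the sum of its conditional probabilities.
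The total count then lies between $(2p/3)(N/5-6)-8\xi$ and $pN+8\xi+6$, and hence between $pN/10$
and $2pN$.
\end{proof}

\subsection{The Random Surface Subgroup Theorem}

\begin{theorem}[Random Surface Subgroup]\label{thm:main}
Let $\phi_1:G\to F_1$ and $\phi_2:G\to F_2$ be random of length $n$. Let $H$ be the amalgam
$F_1*_GF_2$ or, if $F_1=F_2=F$, the HNN extension $F*_G$. With probability $1-O(e^{-Cn})$, the
$\phi_i$ are injective and $H$ contains the fundamental group of a closed orientable surface
with $\chi<0$. The constants depend only on the ranks.
\end{theorem}
\begin{proof}
Choose $T$ large enough for Proposition~\ref{prop:surface} to hold for both $F_1$ and $F_2$, and
put $L=10kT$. With probability $1-O(e^{-Cn})$, the conclusions of Lemmas~\ref{lem:core} and
\ref{lem:equi} hold for both $\phi_i$. By \S\ref{subsection:normal_forms} we may suppose that $H$
is the amalgam, and we may conjugate each $\phi_i$ so that $\phi_i(g)$ is cyclically reduced, as in
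Lemma~\ref{lem:core}. Proposition~\ref{prop:surface} gives an essential surface of positive genus
for each $\phi_i$, and Proposition~\ref{prop:glue} completes the proof.
\end{proof}

\begin{remark}\label{rem:rank_one}
Suppose that some $F_i=\langle a\rangle$ has rank one. Then $\phi_i$ is injective only if $k=1$,
and $\phi_i(g)=a^{\pm n}$. For $n\ge2$ the annulus $(\R/n\Z)\times[0,1]$, projected to $X=\R/\Z$
and with basepoints $(0,0)$ and $(1,1)$, is essential: a path between the two basepoints spells
$a^j$ with $j\equiv\pm1\pmod n$. Its cyclic covers have boundary components of any desired common
degree, so it can serve as $S_i$ in the proof of Proposition~\ref{prop:glue}. We again get a closed
surface subgroup. It has $\chi<0$ unless both vertex groups are cyclic, in which case it is a torus
group.
\end{remark}

\begin{remark}
The two sides are treated separately, so $\phi_1$ and $\phi_2$ need not be independent. Also, only
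the image of the first basis element has to be equidistributed. The other images enter the proof
only through Lemma~\ref{lem:core}.
\end{remark}

\end{document}
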